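\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title[Parametrix and uniqueness in anisotropic elasticity]{Semiclassical parametrix for anisotropic elasticity and applications to the recovery of the stiffness tensor and the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamical Neumann-to-Dirichlet map of an elastic body, known on any open piece of the boundary during any time interval, determines there the Taylor series of the density and of the whole stiffness tensor. No material symmetry, curvature of the boundary or genericity is assumed. It follows that real-analytic media are uniquely determined. So are piecewise analytic media with unknown interfaces, once the observation time exceeds an explicit bound.

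\quad

Key words: anisotropic elasticity, semiclassical parametrix, surface impedance, inverse problems.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elastic body occupying a bounded connected Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. Fix a non-empty open set $\Sigma\subset\partial\Omega$ near which the boundary is $C^\infty$, and a closed, possibly empty, set $\Sigma_0\subset\partial\Omega\setminus\Sigma$. A traction $g\in C_0^\infty((0,\infty)\times\Sigma;\mathbb{C}^d)$ produces a displacement $u$ solving
\begin{equation}\label{eq:1.1}
\left\{
\begin{array}{ll}
\rho(x)\partial_t^2u-{\rm div}(\bC(x)e(u))=0&\mbox{in }\R\times\Omega,\\
(\bC e(u)){\bf n}=g&\mbox{on }\R\times(\partial\Omega\setminus\Sigma_0),\\
u=0&\mbox{on }\R\times\Sigma_0\mbox{ and for }t\le0,
\end{array}
\right.
\end{equation}
where ${\bf n}$ is the outer unit normal and $e(u)=\frac12(\nabla u+\nabla u^t)$. We write $a\cdot b=\sum a_jb_j$, $e:\tilde e={\rm tr}(e\tilde e)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$, all these products being bilinear. The stiffness tensor $\bC(x)$ is a symmetric operator on the space $\Sym$ of real symmetric $d\times d$ matrices. By a {\it medium} we mean a pair $(\bC,\rho)$ of real, bounded, measurable functions such that
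$$\bC(x)e:e\ge c|e|^2,\quad e\in\Sym,\qquad \rho(x)\ge c,$$
with some $c>0$. For $d=3$ a medium consists of $22$ functions. Given $T>0$, the local Neumann-to-Dirichlet map is
$$\cN_Tg=u|_{(0,T)\times\Sigma},\qquad g\in C_0^\infty((0,T)\times\Sigma;\mathbb{C}^d).$$
The inverse problem asks whether $\cN_T$ determines the medium. At the boundary we answer it in full generality.

\begin{Theorem}\label{T1}
Let the media $(\bC_j,\rho_j)$, $j=1,2$, be $C^\infty$ up to the boundary near $\Sigma$. If $\cN_T^{(1)}=\cN_T^{(2)}$ for some $T>0$, then $\bC_1-\bC_2$ and $\rho_1-\rho_2$ vanish to infinite order on $\Sigma$.
\end{Theorem}

Since $\Omega$ is connected, this gives global uniqueness in the analytic class.

\begin{corol}\label{C1}
Let both media be real-analytic in an open set containing $\Omega\cup\Sigma$. If $\cN_T^{(1)}=\cN_T^{(2)}$ for some $T>0$, then $\bC_1=\bC_2$ and $\rho_1=\rho_2$ in $\Omega$.
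\end{corol}

In Section 5 we prove uniqueness for piecewise analytic media with unknown interfaces (Theorem \ref{T5}). All these results hold for the local Dirichlet-to-Neumann map too. Indeed, take $\Sigma_0=\partial\Omega\setminus\Sigma$. If two media have the same local Dirichlet-to-Neumann map, the boundary values of the solution of (\ref{eq:1.1}) for the first one produce the traction $g$ in the second one, so $\cN_T^{(1)}=\cN_T^{(2)}$.

For isotropic media boundary determination is due to Rachele \cite{R}; see \cite{DNZ1} for a reconstruction and \cite{SUV} for interior results. The closest earlier work is that of de Hoop, Nakamura and Zhai \cite{DNZ2}. In dimension three they recover piecewise analytic media that are transversely isotropic with a known axis or orthorhombic with known symmetry planes. General tensors are treated in \cite{DNZ2} and \cite{CNO}, and for static data in \cite{CHN}, when they are piecewise constant and the interfaces have curved portions, so that one tensor is seen from many normal directions. To our knowledge, the case of a variable tensor without symmetry has remained open. Here one normal direction suffices. In particular, non-uniqueness caused by changes of variables (see \cite{MR}) does not occur in the classes we consider. We do not settle the interior problem for media that are merely smooth.

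The method resembles Vodev's treatment of the Maxwell system \cite{V1} (see \cite{V2} for isotropic elasticity). One builds a parametrix near the boundary at a large non-real frequency, compares it with the true solution by an a priori estimate, and then studies algebraically the difference of the matrix-valued boundary symbols of two media. In \cite{V1}, \cite{V2} the symbols are explicit. For a general tensor the characteristic roots are not explicit and may cross. We therefore work with a matrix exponential and use only the Riccati equation satisfied by the symbol. The passage to imaginary frequencies by the Laplace transform is as in \cite{DNZ1}, \cite{DNZ2}, and concentrated oscillating data were used in \cite{B}, \cite{NT}. The main new point is Proposition \ref{P1}, a statement of linear algebra which handles the boundary values and the normal derivatives of every order at once.

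\section{Preliminaries}

In this section the medium is constant and fills the half-space $x_d>0$. Put $\nu=(0,\dots,0,1)$ and $\Pi=\nu^\perp\subset\R^d$, and write $a=a'+a_d\nu$ with $a'\in\Pi$. Let $\Sym'$ be the span of the matrices $\xi\odot a$ with $\xi,a\in\Pi$. Every $e\in\Sym$ can be written uniquely as $e=e'+\nu\odot p$ with $e'\in\Sym'$, $p\in\R^d$. Define matrices $D,A$ and linear maps $\cB:\Sym'\to\R^d$, $\cP:\Sym'\to\Sym'$ by
$$Dp=(\bC(\nu\odot p))\nu,\qquad A=D^{-1},\qquad \cB e'=A(\bC e')\nu,$$
$$\cP e':\tilde e'=\bC e':\tilde e'-D\cB e'\cdot\cB\tilde e'.$$
Then $D$ is symmetric and positive definite, and
\begin{equation}\label{eq:2.1}
(\bC e)\nu=D(p+\cB e'),\qquad
\bC e:\tilde e=\cP e':\tilde e'+D(p+\cB e')\cdot(\tilde p+\cB\tilde e').
\end{equation}
In particular, $(A,\cB,\cP)$ determines $\bC$. For $\xi\in\Pi$ define real matrices $B=B(\xi)$ and $P=P(\xi)=P^t$ by
\begin{equation}\label{eq:2.2}
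Ba=a_d\xi+\cB(\xi\odot a'),\qquad Pa\cdot b=\cP(\xi\odot a'):(\xi\odot b').
\end{equation}
Whatever the medium, we have
\begin{equation}\label{eq:2.3}
B(\xi)\nu=\xi,\qquad P(\xi)\nu=0.
\end{equation}
Up to signs, $A,B,P$ are the blocks of the Stroh matrix, and (\ref{eq:2.3}) is a classical property of it (see \cite{T}).

The strain of $e^{i\xi\cdot x'}U(s)$, $s=x_d$, is $e^{i\xi\cdot x'}\cE U$, where $\cE U=i\xi\odot U+\nu\odot\partial_sU$. Its components are $e'=i\xi\odot U'$ and $p=\partial_sU+iU_d\xi$. For $z\in\R$ set
$$J(U,V)=\int_0^\infty\left(\bC\cE U:\overline{\cE V}+z^2\rho\,U\cdot\overline V\right)ds,\qquad \sigma=(\bC\cE U)\nu.$$
By (\ref{eq:2.1}), $\sigma=D(\partial_sU+iBU)$ and $\bC\cE U:\overline{\cE V}=PU\cdot\overline V+\sigma\cdot\overline{(\partial_sV+iBV)}$. Hence $u=e^{i\xi\cdot x'}U$ solves ${\rm div}(\bC e(u))=z^2\rho u$ if and only if
\begin{equation}\label{eq:2.4}
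\partial_sU=A\sigma-iBU,\qquad \partial_s\sigma=(P+z^2\rho)U-iB^t\sigma.
\end{equation}
The next lemma collects known properties of the surface impedance matrix $Z$ (see \cite{T}, \cite{FM}).

\begin{lemma}\label{L1}
Let $(\xi,z)\neq0$. For every $a\in\mathbb{C}^d$ the system (\ref{eq:2.4}) has a unique exponentially decaying solution with $U(0)=a$. It is given by $U=e^{-sS}a$, $\sigma=-ZU$, where $S=AZ+iB$ and $Z=Z(\xi,z)$ is Hermitian, positive definite, smooth and positively homogeneous of degree one. Moreover,
\begin{equation}\label{eq:2.5}
J(U,V)=Za\cdot\overline{V(0)},\qquad V\in H^1((0,\infty);\mathbb{C}^d),
\end{equation}
\begin{equation}\label{eq:2.6}
ZAZ+i(ZB-B^tZ)=P+z^2\rho I,
\end{equation}
and $Z(0,1)$ is the real matrix $Z_0=(\rho D)^{1/2}$.
\end{lemma}

{\it Proof.} Define $M(\zeta)$ by $M(\zeta)a\cdot b=\bC(\zeta\odot a):(\zeta\odot b)$. The exponents of (\ref{eq:2.4}) are $i\eta$, where $\eta$ runs over the roots of $\det(M(\xi+\eta\nu)+z^2\rho)$. This is a real polynomial of degree $2d$ in $\eta$, positive on $\R$. So the decaying solutions form a space of dimension $d$, which depends smoothly on $(\xi,z)$. For such a solution, integration by parts gives $J(U,V)=-\sigma(0)\cdot\overline{V(0)}$.

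We have $J(U,U)>0$ unless $U=0$. This is clear if $z\ne0$. If $\xi\neq0$, then $\cE U=0$ gives first $U'=0$ and then $U_d\xi=0$. Thus $U\mapsto U(0)$ is bijective, and $\sigma(0)=-ZU(0)$ defines a smooth positive Hermitian matrix satisfying (\ref{eq:2.5}). Homogeneity follows by rescaling $s$. By translation invariance $\sigma=-ZU$ for all $s$. Inserting this in (\ref{eq:2.4}) gives $\partial_sU=-SU$ and (\ref{eq:2.6}). At $(\xi,z)=(0,1)$, equation (\ref{eq:2.6}) reads $(A^{1/2}ZA^{1/2})^2=\rho A$, whence $Z=Z_0$.
\eproof

\begin{lemma}\label{L2}
The smooth function $q(\xi)=-{\rm Im}\,(Z(\xi,0)\nu)$ maps $\Pi\setminus0$ onto $\Pi\setminus0$ and satisfies $q(\xi)\cdot\xi>0$.
\end{lemma}

{\it Proof.} Let $w=Z(\xi,0)\nu\neq0$. Since $w\cdot\nu$ is real, $q(\xi)\in\Pi$. By (\ref{eq:2.3}),
\begin{equation}\label{eq:2.7}
i(ZB-B^tZ)\nu\cdot\nu=i(\overline w\cdot\xi-w\cdot\xi)=-2q(\xi)\cdot\xi\qquad\mbox{at }z=0.
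\end{equation}
Hence (\ref{eq:2.6}) and $P\nu=0$ give $2q(\xi)\cdot\xi=Aw\cdot\overline w>0$. By homogeneity, $q$ extends continuously by $q(0)=0$, and $q(\xi)\cdot\xi\gtrsim|\xi|^2$. For any $b\in\Pi$ the field $q-b$ points outwards on large spheres, so it has a zero by Brouwer's theorem.
\eproof

\begin{prop}\label{P1}
Let $\dot A$ be a real symmetric matrix and $\dot\rho\in\R$. Let $\dot\cB:\Sym'\to\R^d$ be linear and let $\dot\cP$ be a symmetric operator on $\Sym'$. Define $\dot B(\xi)$, $\dot P(\xi)$ by
$$\dot Ba=\dot\cB(\xi\odot a'),\qquad\dot Pa\cdot b=\dot\cP(\xi\odot a'):(\xi\odot b').$$
Suppose that for all $\xi\in\Pi$ and $z>0$,
\begin{equation}\label{eq:2.8}
Z\dot AZ+i(Z\dot B-\dot B^tZ)=\dot P+z^2\dot\rho I.
\end{equation}
Then $\dot A$, $\dot\cB$, $\dot\cP$ and $\dot\rho$ all vanish.
\end{prop}

{\it Proof.} By continuity (\ref{eq:2.8}) also holds for $z=0$, $\xi\neq0$. Note that $\dot B\nu=\dot P\nu=0$.

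At $(\xi,z)=(0,1)$ we have $Z_0\dot AZ_0=\dot\rho I$ and $Z_0AZ_0=\rho I$. So $\dot A=\kappa A$ with $\kappa=\dot\rho/\rho$. Subtracting $\kappa$ times (\ref{eq:2.6}) from (\ref{eq:2.8}), we get
$$i(Z\dot B-\dot B^tZ)-i\kappa(ZB-B^tZ)=\dot P-\kappa P.$$
Take $z=0$, apply both sides to $\nu$ and multiply by $\nu$. By (\ref{eq:2.7}) the result is $2\kappa\,q(\xi)\cdot\xi=0$. Lemma \ref{L2} gives $\kappa=0$. Thus $\dot A=0$, $\dot\rho=0$ and
\begin{equation}\label{eq:2.9}
i(Z\dot B-\dot B^tZ)=\dot P.
\end{equation}

Divide (\ref{eq:2.9}) by $z$ and let $z\to\infty$. Since $z^{-1}Z(\xi,z)=Z(\xi/z,1)\to Z_0$, the matrix $Z_0\dot B(\xi)$ is symmetric. So the trilinear form
$$\Theta(\xi,a,b)=Z_0\dot B(\xi)a\cdot b,\qquad\xi\in\Pi,\quad a,b\in\R^d,$$
is symmetric in $a,b$. It vanishes for $a=\nu$, hence also for $b=\nu$, and so it depends only on $\xi,a',b'$. It is symmetric in $\xi,a'$ by the definition of $\dot B$. Therefore $\Theta$ is a totally symmetric form on $\Pi$.

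Next apply (\ref{eq:2.9}) with $z=0$ to $\nu$. We get $\dot B^tZ\nu=0$, and taking the imaginary part, $\dot B(\xi)^tq(\xi)=0$. With $v(\xi)=(Z_0^{-1}q(\xi))'$ this means
\begin{equation}\label{eq:2.10}
\Theta(\xi,v(\xi),a)=0,\qquad\xi\in\Pi\setminus0,\quad a\in\Pi.
\end{equation}
We now use a device from the theory of forms with vanishing Hessian \cite{GN}. Differentiate (\ref{eq:2.10}) with respect to $\xi$ in a direction $\eta\in\Pi$, and afterwards put $a=v(\xi)$. This gives
$$\Theta(\eta,v,v)+\Theta(\xi,\partial_\eta v,v)=0.$$
The second term vanishes by (\ref{eq:2.10}) and symmetry. The map $b\mapsto(Z_0^{-1}b)'$ is positive definite on $\Pi$, so by Lemma \ref{L2} the function $v$ takes all values in $\Pi\setminus0$. Hence $\Theta(\eta,v,v)=0$ for all $\eta,v\in\Pi$. It follows that $\Theta=0$, so $\dot B=0$ and $\dot\cB=0$.

Now (\ref{eq:2.9}) gives $\dot P=0$. By polarization, for each $b\in\Pi$ the form $(a,\xi,\eta)\mapsto\dot\cP(\xi\odot a):(\eta\odot b)$ on $\Pi$ is antisymmetric in $\xi,\eta$. It is also symmetric in $a,\xi$, and a trilinear form with both properties is zero. Thus $\dot\cP=0$.
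\eproof

\begin{corol}\label{C2}
{\rm (i)} Two constant media having the same matrix $Z(\xi,z)$ for all $\xi\in\Pi$, $z>0$, are equal.

{\rm (ii)} Let $\bH$ be a symmetric operator on $\Sym$, let $\varrho\in\R$ and let $k\ge0$ be an integer. Suppose that
$$\int_0^\infty s^k\left(\bH\cE U:\overline{\cE V}+z^2\varrho\,U\cdot\overline V\right)ds=0$$
for all $\xi\in\Pi$, $z>0$ and all decaying solutions $U,V$ of (\ref{eq:2.4}). Then $\bH=0$ and $\varrho=0$.
\end{corol}

{\it Proof.} For (i), subtract the two equations (\ref{eq:2.6}). The term $a_d\xi$ in (\ref{eq:2.2}) cancels, so the differences of $A,\cB,\cP,\rho$ satisfy (\ref{eq:2.8}), and hence vanish.

For (ii), let dots denote derivatives at $\epsilon=0$ of the quantities attached to $\bC+\epsilon\bH$. Differentiating (\ref{eq:2.1}) and using $A\dot DA=-\dot A$, we find
\begin{equation}\label{eq:2.11}
\bH e:\tilde e=\dot\cP e':\tilde e'-\dot A\sigma\cdot\tilde\sigma+\dot\cB e'\cdot\tilde\sigma+\sigma\cdot\dot\cB\tilde e',
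\end{equation}
where $\sigma=(\bC e)\nu$ and $\tilde\sigma=(\bC\tilde e)\nu$. Take $e=\cE U$ and $\tilde e=\overline{\cE V}$, so that $\sigma=-ZU$ and $\dot\cB e'=i\dot BU$. The bracket in the integral then equals $XU\cdot\overline V$, where
$$X=\dot P+z^2\varrho I-Z\dot AZ-i(Z\dot B-\dot B^tZ).$$
Set $I_l=\int_0^\infty s^le^{-sS^*}Xe^{-sS}ds$. The hypothesis says that $I_k=0$. Integration by parts gives $S^*I_l+I_lS=lI_{l-1}$ for $l\ge1$, and $S^*I_0+I_0S=X$. Hence $X=0$. By Proposition \ref{P1}, $\varrho$, $\dot A$, $\dot\cB$ and $\dot\cP$ vanish, and (\ref{eq:2.11}) yields $\bH=0$.
\eproof

\section{A priori estimates}

We return to two media $(\bC_j,\rho_j)$ in $\Omega$. Let $\cV$ be the closure in $H^1(\Omega;\mathbb{C}^d)$ of the smooth functions vanishing near $\Sigma_0$. Denote by $\langle\cdot,\cdot\rangle$ the bilinear pairing between $\cV^*$ and $\cV$, and by $\|\cdot\|$ the norm of $L^2(\Omega)$. A function $g\in C_0^\infty(\Sigma;\mathbb{C}^d)$ is identified with the functional $v\mapsto\int_\Sigma g\cdot v$. For $\tau>0$ set
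$$Q_j(u,v)=\int_\Omega\left(\bC_je(u):e(v)+\tau^2\rho_j\,u\cdot v\right)dx.$$
By Korn's inequality $Q_j(v,\overline v)$ is coercive on $\cV$. Hence the relation $Q_j(R_jf,v)=\langle f,v\rangle$ defines a symmetric operator $R_j=R_j(\tau):\cV^*\to\cV$.

Given $T_*>0$, fix $\psi\in C_0^\infty((0,T_*/2))$ with $\psi\ge0$ and $\int\psi=1$. For $f\in\cV^*$ let $u=W_j(t)f$ be the solution, vanishing for $t\le0$, of
\begin{equation}\label{eq:3.1}
\int_\Omega\left(\rho_j\partial_t^2u\cdot v+\bC_je(u):e(v)\right)dx=\psi(t)\langle f,v\rangle,\qquad v\in\cV.
\end{equation}
For $f=g$ this is the weak form of (\ref{eq:1.1}) with traction $\psi g$. Let $\phi_n$ be real eigenfunctions of the elastic operator forming an orthonormal basis of $L^2(\Omega,\rho_jdx)$, with eigenvalues $\lambda_n^2\ge0$. Then
$$W_j(t)f=\sum_n\mu(\lambda_n,t)\langle f,\phi_n\rangle\phi_n,\qquad\mu(\lambda,t)=\int_0^t\frac{\sin\lambda(t-s)}{\lambda}\psi(s)ds.$$
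Integration by parts gives $|\partial_t^l\mu|\lesssim(1+t)(1+\lambda^2)^{-1}$ for $t\geq0$ and every $l$. So $W(t):=W_1(t)-W_2(t)$ is a smooth family of operators $\cV^*\to\cV$, and
\begin{equation}\label{eq:3.2}
\|W(t)\|_{\cV^*\to\cV}\lesssim1+t,\qquad\langle f,W(t)\tilde f\rangle=\langle\tilde f,W(t)f\rangle.
\end{equation}

\begin{lemma}\label{L3}
Let $\cV_0$ be a closed subspace of $\cV$ with annihilator $\cV_0^\perp\subset\cV^*$. Suppose that $W(t)\cV_0^\perp\subset\cV_0$ for $t<T_*$. Then for $\tau\ge1$ and $f_1,f_2\in\cV_0^\perp$,
$$|(Q_1-Q_2)(R_1f_1,R_2f_2)|\lesssim e^{-\tau T_*/2}\|f_1\|_{\cV^*}\|f_2\|_{\cV^*}.$$
\end{lemma}

{\it Proof.} Let $\widehat\psi(\tau)=\int e^{-\tau t}\psi(t)dt\ge e^{-\tau T_*/2}$. The Laplace transform of $W_j$ is $\widehat\psi R_j$. Therefore
$$(Q_1-Q_2)(R_1f_1,R_2f_2)=\langle f_2,(R_2-R_1)f_1\rangle=-\frac1{\widehat\psi(\tau)}\int_{T_*}^\infty e^{-\tau t}\langle f_2,W(t)f_1\rangle dt,$$
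and it remains to use (\ref{eq:3.2}).
\eproof

From now on $\tau=z/h$, where $z>0$ is fixed and $0<h\ll1$. Constants may depend on $z$ but not on $h$. We write $[v]=|\nabla v|+h^{-1}|v|$. The following estimate is of Agmon type.

\begin{lemma}\label{L4}
Let $m$ be a real Lipschitz function with $|\nabla m|\le1$ and let $\Phi=e^{\delta m/h}$, where $\delta>0$ is small enough, independently of $h$. If $r\in\cV$ and $0\le\beta\in L^2(\Omega)$ satisfy
$$|Q_j(r,v)|\le\int_\Omega\beta\,[v]\,dx,\qquad v\in\cV,$$
then $\|\Phi[r]\|\lesssim\|\Phi\beta\|$.
\end{lemma}

{\it Proof.} For small $\delta$, the functions $[\Phi r]$, $\Phi[r]$ and $\Phi^{-1}[\Phi^2r]$ are pointwise comparable. Since $e(\Phi r)=\Phi e(r)+\nabla\Phi\odot r$, we have
$${\rm Re}\,Q_j(r,\Phi^2\overline r)=Q_j(\Phi r,\Phi\overline r)-\int_\Omega\bC_j(\nabla\Phi\odot r):(\nabla\Phi\odot\overline r)\,dx.$$
By Korn's inequality the first term on the right is $\gtrsim\|[\Phi r]\|^2$. The second one is $O(\delta^2)\|[\Phi r]\|^2$. The left-hand side is $\lesssim\|\Phi\beta\|\,\|\Phi[r]\|$ by hypothesis, and the lemma follows.
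\eproof

\section{Parametrix construction}

We treat the boundary and the interior interfaces together. Let $\omega$ be an open ball divided by a smooth hypersurface $\Gamma$ into two connected open sets $\omega^\pm$. Assume that $\omega^+\subset\Omega$ and that the restrictions of both media to $\omega^+$ are smooth up to $\Gamma$. We consider two cases.

(a) $\Gamma\subset\Sigma$ and $\omega^-\cap\overline\Omega=\emptyset$. Here we put $\mathcal D=C_0^\infty(\Gamma;\mathbb{C}^d)$ and $\cV_0=\{v\in\cV:v|_\Gamma=0\}$.

(b) $\omega\subset\Omega$ and the two media coincide in $\omega^-$. Here we put $\mathcal D=C_0^\infty(\omega^-;\mathbb{C}^d)$ and $\cV_0=\{v\in\cV:v|_{\omega^-}=0\}$.

\begin{Theorem}\label{T4}
Suppose that $W(t)f\in\cV_0$ for all $f\in\mathcal D$ and $t<T_*$. Then the restrictions of $\bC_1-\bC_2$ and $\rho_1-\rho_2$ to $\omega^+$ vanish to infinite order on $\Gamma$.
\end{Theorem}

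Theorem \ref{T1} follows from case (a) with $T_*=T$.

\medskip

{\it Proof.} In both cases $\cV_0$ is the annihilator of $\mathcal D$. So $\mathcal D$ is dense in $\cV_0^\perp$, and Lemma \ref{L3} applies.

We argue by induction. Let $k\ge0$ and suppose that the derivatives of order less than $k$ of the two differences vanish on $\Gamma$. Fix any point of $\Gamma$. After a rigid motion it is the origin, and near it $\omega^+=\{x_d>\varphi(x')\}$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$. We use the coordinates $y'=x'$, $y_d=x_d-\varphi(x')$, keeping the Cartesian components of vectors. Then $dx=dy$ and $\nabla_x=(I+O(|y|))\nabla_y$. For $y_d>0$ we have
$$\bC_1-\bC_2=y_d^k\bH(y),\qquad\rho_1-\rho_2=y_d^k\varrho(y),$$
with $\bH,\varrho$ smooth up to $y_d=0$. As the point is arbitrary, the induction step amounts to showing that $\bH(0)=0$ and $\varrho(0)=0$.

Fix $\xi\in\Pi$, $z>0$ and $a_1,a_2\in\mathbb{C}^d$. Let $Z_j$ and $U_j(s)=e^{-sS_j}a_j$ be given by Lemma \ref{L1} for the constant medium $(\bC_j(0),\rho_j(0))$, the values being taken from $\omega^+$. Extend $U_j$ to $s<0$ as an even function. Choose $\delta>0$ so small that Lemma \ref{L4} holds and
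$$|U_j(s)|+|\partial_sU_j(s)|\lesssim e^{-3\delta|s|}.$$
Let $\chi\in C_0^\infty(\{|y'|<1\})$ be real with $\int\chi^2=1$. Let $\chi_0\in C_0^\infty((-\epsilon,\epsilon))$ be real and equal to one near $0$, where $\epsilon>0$ is small and fixed. Our parametrix is
$$w_j=\chi_hw_j^0,\qquad w_j^0=e^{i\xi\cdot y'/h}U_j(y_d/h),\qquad\chi_h=h^{(3-d)/4}\chi(h^{-1/2}y')\chi_0(y_d).$$
Its restriction to $\Omega$ belongs to $\cV$. Put
$$\beta_h=h^{-(d+1)/4}e^{-2\delta|y_d|/h}\quad\mbox{for }|y'|\le h^{1/2},\ |y_d|\le\epsilon,$$
and $\beta_h=0$ elsewhere. Let $m$ be the distance to the set $\{y_d=0,\ |y'|\le\epsilon\}$ and let $\Phi=e^{\delta m/h}$. On the support of $\beta_h$ we have $m\le|y_d|$. Hence
\begin{equation}\label{eq:4.1}
[w_j]\lesssim\beta_h,\qquad\|\Phi\beta_h\|\lesssim1.
\end{equation}

Let $Q_j^\pm$ be the part of the integral $Q_j$ taken over $\omega^\pm\cap\Omega$; thus $Q_j^-=0$ in case (a). Define $f_j\in\cV^*$ by
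$$\langle f_j,v\rangle=Q_j^-(w_j,v)+h^{-1}\int_{y_d=0}Z_jw_j\cdot v\,dy'.$$
In both cases $f_j\in\cV_0^\perp$, and $\|f_j\|_{\cV^*}$ is bounded by a power of $h^{-1}$. We claim that
\begin{equation}\label{eq:4.2}
|Q_j(w_j,v)-\langle f_j,v\rangle|\lesssim h^{1/2}\int_\Omega\beta_h[v]\,dx,\qquad v\in\cV.
\end{equation}
Indeed, let $Q_j^0$ be obtained from $Q_j^+$ by freezing the coefficients at $0$ and replacing $\nabla_x$ by $\nabla_y$. The coefficients change by $O(|y|)$, and $|y|[w_j]\lesssim h^{1/2}\beta_h$. So $Q_j^+(w_j,v)-Q_j^0(w_j,v)$ is bounded by the right-hand side of (\ref{eq:4.2}). The same bound holds for $Q_j^0(\chi_hw_j^0,v)-Q_j^0(w_j^0,\chi_hv)$, because every term in this difference contains a derivative of $\chi_h$, and $|\nabla\chi_h|\lesssim h^{-1/2}h^{(3-d)/4}$. Finally, $w_j^0$ solves the frozen system in $y_d>0$, and $(\bC_j(0)e_y(w_j^0))\nu=-h^{-1}Z_jw_j^0$. Green's formula gives
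$$Q_j^0(w_j^0,\chi_hv)=h^{-1}\int_{y_d=0}Z_jw_j\cdot v\,dy',$$
which proves (\ref{eq:4.2}).

Set $u_j=R_jf_j$. By (\ref{eq:4.1}), (\ref{eq:4.2}) and Lemma \ref{L4},
\begin{equation}\label{eq:4.3}
\|\Phi[w_j]\|\lesssim1,\qquad\|\Phi[u_j-w_j]\|\lesssim h^{1/2}.
\end{equation}
The differences of the coefficients are $O(m^k)$ almost everywhere in $\Omega$. Near the zero set of $m$ this follows from the induction hypothesis and from the equality of the media in $\omega^-\cap\Omega$; elsewhere it follows from boundedness. Since $m^k\lesssim h^k\Phi^2$, we get
$$|(Q_1-Q_2)(u,v)|\lesssim h^k\|\Phi[u]\|\,\|\Phi[v]\|,\qquad u,v\in\cV.$$
We have $\overline u_2=R_2\overline f_2$ and $\overline f_2\in\cV_0^\perp$. Hence (\ref{eq:4.3}) and Lemma \ref{L3} give
\begin{equation}\label{eq:4.4}
(Q_1-Q_2)(w_1,\overline w_2)=(Q_1-Q_2)(u_1,\overline u_2)+O(h^{k+1/2})=O(h^{k+1/2}).
\end{equation}
On the other hand, for $y_d>0$,
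$$e(w_j)=h^{-1}\chi_he^{i\xi\cdot y'/h}(\cE U_j)(y_d/h)+O(h^{1/2}\beta_h).$$
Substitute $y'=h^{1/2}\tilde y'$ and $y_d=hs$ in the left-hand side of (\ref{eq:4.4}), divide by $h^k$ and let $h\to0$. We obtain
\begin{equation}\label{eq:4.5}
\int_0^\infty s^k\left(\bH(0)\cE U_1:\overline{\cE U_2}+z^2\varrho(0)\,U_1\cdot\overline{U_2}\right)ds=0
\end{equation}
for all $\xi$, $z>0$, $a_1$ and $a_2$.

If $k=0$, the integral in (\ref{eq:4.5}) is $J_1(U_1,U_2)-J_2(U_1,U_2)$, where $J_j$ is the form $J$ of the $j$-th frozen medium. By (\ref{eq:2.5}) this equals $(Z_1-Z_2)a_1\cdot\overline a_2$. So $Z_1=Z_2$, and Corollary \ref{C2}(i) shows that the frozen media are equal. If $k\ge1$, the frozen media are already equal, and Corollary \ref{C2}(ii) applies to (\ref{eq:4.5}). In either case $\bH(0)=0$ and $\varrho(0)=0$.
\eproof

\section{Piecewise analytic media}

We call a medium {\it piecewise analytic} if there is a closed subanalytic set $\cI\subset\R^d$ of dimension at most $d-1$ with the following property: on each connected component $O$ of $\Omega\setminus\cI$, the coefficients are restrictions of functions real-analytic near $\overline O$. The set $\cI$ is not supposed to be known, and it may have flat parts, edges and corners.

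Uniqueness for piecewise analytic scalar conductivities was proved by Kohn and Vogelius \cite{KV}, who alternated boundary determination with continuation of the data into the interior. This scheme was carried over to elastodynamics in \cite{DNZ2} and \cite{CNO}, under the restrictions recalled in Section 1. With Theorem \ref{T4} those restrictions can be dropped.

Let ${\rm dist}_\Omega(x,\Sigma)$ be the infimum of the lengths of the polygonal paths joining $x$ to $\Sigma$ inside $\Omega$, and let $L=\sup_{x\in\Omega}{\rm dist}_\Omega(x,\Sigma)<\infty$. We say that $c_0>0$ is a {\it lower speed bound} for a medium if
$$\bC(x)(\zeta\odot a):(\zeta\odot a)\ge c_0^2\rho(x)|\zeta|^2|a|^2,\qquad\zeta,a\in\R^d,$$
for almost every $x$. Every medium has one.

\begin{Theorem}\label{T5}
Let $(\bC_j,\rho_j)$, $j=1,2$, be piecewise analytic media with a common lower speed bound $c_0$. If $\cN_T^{(1)}=\cN_T^{(2)}$ for some $T>2L/c_0$, then $\bC_1=\bC_2$ and $\rho_1=\rho_2$ almost everywhere in $\Omega$.
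\end{Theorem}

We use Holmgren's theorem in the following form: a distribution solution of a square system with real-analytic coefficients which vanishes on one side of a non-characteristic smooth hypersurface vanishes near it (\cite[Theorem 8.6.5]{H}, whose proof applies to such systems). The next lemma is a standard consequence; see \cite{ET} for results of this kind.

\begin{lemma}\label{L5}
Let a medium be real-analytic in an open set $G$, with lower speed bound $c$. Let $w$ solve $\rho\partial_t^2w={\rm div}(\bC e(w))$ in $(-\infty,T')\times G$, $T'>0$, and vanish for $t<0$. Put
$$\vartheta(x)=\min\left(T',\ \inf\{t:(t,x)\in{\rm supp}\,w\}\right).$$
If $x_1$ and $x_2$ are joined in $G$ by a polygonal path of length $\ell$, then $\vartheta(x_2)\ge\vartheta(x_1)-\ell/c$.
\end{lemma}

{\it Proof.} The function $\vartheta$ is lower semicontinuous, with values in $[0,T']$. Let $K>1/c$ and suppose that the closed ball $|x-x_1|\le r$ lies in $G$. Choose a smooth function $\theta$ on $[0,r]$ with $\theta(s)=Ks$ for $s\le r/2$, $\theta'\ge K$ and $\theta(r)>T'$. Then $\vartheta(x)+\theta(|x-x_1|)$ attains its minimum $M$ over this ball at an interior point $x_*$.

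Suppose that $x_*\neq x_1$. Then $\vartheta(x_*)<T'$, so $(\vartheta(x_*),x_*)\in{\rm supp}\,w$. Near this point $w$ vanishes in the set $t<M-\theta(|x-x_1|)$. The boundary of this set passes through the point, with conormal $(1,\zeta)$, $|\zeta|\ge K$. It is non-characteristic, since $\bC(\zeta\odot a):(\zeta\odot a)>\rho|a|^2$ for $a\neq0$. This contradicts Holmgren's theorem.

Thus $\vartheta(x)\ge\vartheta(x_1)-K|x-x_1|$ for $|x-x_1|\le r/2$. Apply this in small steps along the path and let $K\to1/c$.
\eproof

{\it Proof of Theorem \ref{T5}.} Replacing the two sets $\cI$ by their union, we may use the same set for both media. By the stratification theorem for subanalytic sets \cite{Ha}, there is a closed set $\cI_0\subset\cI$, which is a locally finite union of analytic submanifolds of dimension at most $d-2$, such that $\cI$ is an analytic hypersurface near each point of $\cI\setminus\cI_0$.

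Call a point of $\Sigma$ good if it has a neighbourhood which does not meet $\cI\cap\Omega$. Good points are dense in $\Sigma$. Indeed, $\Sigma\setminus\cI_0$ is open and dense in $\Sigma$. A non-empty open subset of it either contains a point outside $\cI$, or is contained in $\cI$, in which case it locally coincides with $\cI$.

Fix $x\in\Omega\setminus\cI$. Since $T>2L/c_0$, there is a polygonal path $\gamma:[0,\ell]\to\overline\Omega$, parametrized by arc length, with $\ell<c_0T/2$, which starts transversally at a good point, lies afterwards in $\Omega$ and ends at $x$. By Sard's theorem we can move its inner vertices slightly so that $\gamma((0,\ell])$ avoids $\cI_0$ and meets $\cI$ only transversally and away from the vertices. Let $s_1<\dots<s_N$ be the parameters of the crossings, and put $s_0=0$, $s_{N+1}=\ell$. Let $O_n$ be the component of $\Omega\setminus\cI$ containing $\gamma((s_n,s_{n+1}))$.

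Let $\omega_n$, $0\le n\le N$, be the ball of small radius $\epsilon$ centred at $\gamma(s_n)$. It is divided by $\Sigma$ (for $n=0$) or by $\cI$ (for $n\geq1$) into two parts $\omega_n^\pm$. Here $\omega_n^+\subset O_n$, $\omega_n^-\subset O_{n-1}$ for $n\ge1$, and $\omega_0^-$ lies outside $\Omega$. Fix $T_1$ with $\ell/c_0<T_1<T/2$, and take $T_*=T-2T_1$ in the definition of $W$. The hypothesis gives
\begin{equation}\label{eq:5.1}
W(t)g|_\Sigma=0\qquad\mbox{for }t<T,\quad g\in C_0^\infty(\Sigma;\mathbb{C}^d).
\end{equation}

We show by induction that the media coincide in $O_n$. For $n=0$ this follows from (\ref{eq:5.1}), case (a) of Theorem \ref{T4} and analyticity. Let $n\ge1$ and suppose that they coincide in $O_0,\dots,O_{n-1}$. We claim that, if $\epsilon$ is small enough, then for every $f\in\cV^*$ and $T'>T_1$,
\begin{equation}\label{eq:5.2}
W(t)f|_\Sigma=0\ \mbox{ for }t<T'\quad\Longrightarrow\quad W(t)f|_{\omega_n^-}=0\ \mbox{ for }t<T'-T_1.
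\end{equation}

To see this, put $w=W(t)f$ and subtract the two equations (\ref{eq:3.1}). The sources cancel. So $w$ satisfies the homogeneous form of (\ref{eq:3.1}) for test functions supported in $O_l$ or in $\omega_l$, $l<n$. Extend $w$ by zero to $\omega_0^-$. For $t<t_0:=T'$ the extension belongs to $H^1(\omega_0)$, because the trace on $\Sigma$ vanishes.

Suppose that $w=0$ in $(-\infty,t_l)\times\omega_l^-$ for some $l<n$. The coefficients in $\omega_l^-$ then play no role. So for $t<t_l$ the function $w$ solves, in the whole ball $\omega_l$, the system whose coefficients are continued analytically from $\omega_l^+$. For small $\epsilon$ this system has lower speed bound $c_0/2$. By Lemma \ref{L5}, $w=0$ in $\omega_l$ for $t<t_l-O(\epsilon)$. Apply Lemma \ref{L5} again in $O_l$, along $\gamma$ and then along paths of length $O(\epsilon)$ inside $\omega_{l+1}^-$. We get $w=0$ in $(-\infty,t_{l+1})\times\omega_{l+1}^-$ with
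$$t_{l+1}=t_l-(s_{l+1}-s_l)/c_0-O(\epsilon).$$
After $n$ steps, $t_n\ge T'-\ell/c_0-O(\epsilon)\ge T'-T_1$. This proves (\ref{eq:5.2}).

By (\ref{eq:5.1}) and (\ref{eq:5.2}), $W(t)g=0$ in $\omega_n^-$ for $t<T-T_1$. Now let $f\in C_0^\infty(\omega_n^-;\mathbb{C}^d)$. The symmetry in (\ref{eq:3.2}) gives
$$\langle g,W(t)f\rangle=\langle f,W(t)g\rangle=0,\qquad t<T-T_1,$$
for all $g\in C_0^\infty(\Sigma;\mathbb{C}^d)$. Thus $W(t)f$ vanishes on $\Sigma$ for $t<T-T_1$. A second use of (\ref{eq:5.2}) shows that $W(t)f=0$ in $\omega_n^-$ for $t<T_*$. This is the hypothesis of Theorem \ref{T4} in case (b). Hence the analytic extensions of the two media from $O_n$ have the same Taylor series at $\gamma(s_n)$, and the media coincide in the connected set $O_n$.

The induction ends with $O_N$, which contains $x$. Since $x\in\Omega\setminus\cI$ was arbitrary and $\cI$ has measure zero, the theorem is proved.
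\eproof

The same conclusion holds for time-harmonic data on any open interval of frequencies $\lambda$. Indeed, for $g,\tilde g\in C_0^\infty(\Sigma;\mathbb{C}^d)$ the function $\langle\tilde g,(R_1-R_2)(\tau)g\rangle$ extends meromorphically in $\tau^2$ to the whole plane. If it vanishes at $\tau^2=-\lambda^2$ for all $\lambda$ in an interval, eigenfrequencies excepted, then it vanishes identically. By the injectivity of the Laplace transform, (\ref{eq:5.1}) then holds for every $T$, and this is the only way the data entered the proof.

\end{document}
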